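# Profinite groups with small centralizers: a sharp solubility threshold and a counterexample to the finite rank conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shumyatsky and Thillaisundaram asked whether a profinite group must be virtually soluble or virtually pro-$p$ when the centralizers of its nontrivial elements have derived length at most $d$. They proved this for $d\le2$. Using universal Frattini covers, we show that the answer is yes for $d=3$ and no for every $d\ge4$. We also disprove the conjecture of Shumyatsky and Zalesskii that a profinite group whose nontrivial elements have centralizers of finite rank is pro-$p$ or has finite rank. The construction also gives a counterexample to a 1982 theorem of Herfort.

## 1. Introduction

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write $\pi(G)$ for the set of primes dividing the order of $G$. A profinite group has *finite rank* if, for some $r$, all its subgroups are $r$-generated. It is a *$\mathrm{CA}_d$-group* if the centralizer of every nontrivial element is soluble of derived length at most $d$.

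### Previous results

Shumyatsky, Zalesskii and Zapata [SZZ] proved that a profinite $\mathrm{CA}_1$-group is virtually abelian or virtually pro-$p$. Their key idea is to lift quotients through the universal Frattini cover and then use coprime action to produce large centralizers. Shumyatsky [S1] extended their theorem to pronilpotent centralizers. Later work left two problems open.

**Soluble centralizers.** Shumyatsky and Thillaisundaram [ST] proved that a profinite $\mathrm{CA}_2$-group is virtually soluble or virtually pro-$p$. They proved the same for *prosoluble* $\mathrm{CA}_d$-groups, for every $d$.

> **Question** [ST, §1]. Is every profinite $\mathrm{CA}_d$-group virtually soluble or virtually pro-$p$?

**Centralizers of finite rank.** Shumyatsky and Zalesskii proposed the following.

> **Conjecture** [SZ, Conjecture 1.4]. If $G$ is a profinite group that is not pro-$p$, and the centralizer of every nontrivial element has finite rank, then $G$ has finite rank.

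The conjecture is known when the centralizers are pronilpotent or virtually procyclic [S1, SZ]. Shumyatsky [S2] proved it when their ranks are uniformly bounded.

### New results

We settle both problems.

**Theorem A.** *The Question has a positive answer if and only if $d\le3$. More precisely:*

1. *Every profinite $\mathrm{CA}_3$-group is virtually soluble or virtually pro-$p$ for some prime $p$.*
2. *Let $Q=\prod_{i\in\mathbb N}A_5$, and let $\widetilde Q\to Q$ be its universal Frattini cover, with kernel $R$. Then $\widetilde Q/R''$ is a torsion-free $\mathrm{CA}_4$-group that is not virtually prosoluble.*

**Theorem B.** *Let $p_1,p_2,\dots$ be any sequence of primes, with repetitions allowed. There is a torsion-free prosoluble group $G$ with normal subgroups $G=N_0>N_1>\cdots$, intersecting trivially, such that:*

1. *$N_{n-1}/N_n\cong\mathbb Z_{p_n}^{d_n}$ with $n\le d_n<\infty$, and $G/N_n$ is virtually abelian, for every $n\ge 1$;*
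2. *for every $1\ne x\in G$ there is $n$ with $C_G(x)\cap N_n=1$.*

*In particular, $G$ has infinite rank, while the centralizer of every nontrivial element is virtually abelian of finite rank.*

**Corollary C.** *There are torsion-free 2-generator prosoluble groups $H$ of infinite rank, in which the centralizer of every nontrivial element is virtually abelian of finite rank, of each of the following kinds.*

1. *$H=P\rtimes\mathbb Z_q$ with $P$ a pro-$p$ group, for any prescribed primes $p\ne q$.*
2. *All Sylow subgroups of $H$ are abelian of finite rank, $\pi(H)$ is infinite, and $\pi(C_H(x))$ is finite for every $x\ne1$.*

*These groups are neither virtually soluble nor virtually pro-$r$ for any prime $r$.*

Thus the Conjecture fails even for 2-generator groups involving only two primes. The uniform bounds in [S2] and in the prosoluble theorem of [ST] cannot be dropped.

Corollary C(2) also contradicts a published result. The main theorem of Herfort [H2], as quoted in [W2, proof of Lemma 4.2] and [S3, §2], asserts that if $\pi(G)$ is infinite, then $\pi(A)$ is infinite for some procyclic subgroup $A$. This assertion is false. We do not attempt to locate the error in [H2]; the proof of Theorem B is elementary and can be checked independently of the rest of this paper. Herfort's earlier theorem on torsion groups [H1] is not affected by our torsion-free examples.

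Theorem A uses the idea of [SZZ] in two ways. In part (1), Frattini covers force a large centralizer. In part (2), a quotient of the cover is itself the counterexample.

Theorem B reverses the coprime action argument of [SZZ, S2]. If $\mathbb Z_q$ acts on a pro-$p$ group $P$, with $p\neq q$, then the centralizers of the open subgroups of $\mathbb Z_q$ form a chain with dense union in $P$. We make such a chain grow in rank while controlling every individual centralizer. The use of a tower of lattices was suggested by Merzlyakov's locally soluble groups of infinite rank whose abelian subgroups have finite rank [M].

Only Theorem A(1) depends on the classification of finite simple groups.

## 2. Preliminaries

The following standard facts can be found in [RZ] and [FJ, Chapter 22].

A profinite group is projective if and only if its Sylow subgroups are free pro-$p$ groups. A pro-$p$ group $F$ is free if and only if $H^2(F,\mathbb F_p)=0$. Subgroups of free pro-$p$ groups are free, and a free pro-$p$ group with nontrivial centre is procyclic.

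Every profinite group $Q$ has a *universal Frattini cover*: an epimorphism $\widetilde Q\to Q$ with $\widetilde Q$ projective and kernel contained in $\Phi(\widetilde Q)$. The kernel is pronilpotent, and $\pi(\widetilde Q)=\pi(Q)$.

**Lemma 2.1** (cf. [SZZ, Lemma 3.1]). *If $G\to Q$ is an epimorphism, then some subgroup of $G$ maps onto $Q$ with pronilpotent kernel.*

*Proof.* Lift $\widetilde Q\to Q$ to a homomorphism $\widetilde Q\to G$ and take its image. ∎

We also use the Schur–Zassenhaus theorem and these facts about coprime action [ST, Lemmas 2.1, 2.3 and 2.4].

**Lemma 2.2.**

* (a) *Suppose that $A$ acts on $B$ and that their orders are coprime. Then $[B,A,A]=[B,A]$. If $B\ne1$, some open subgroup of $A$ fixes a nontrivial element of $B$.*
* (b) *If $K\trianglelefteq G$ and the order of $x\in G$ is coprime to that of $K$, then $C_{G/K}(xK)=C_G(x)K/K$.*

## 3. A counterexample for derived length four

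We first prove a pro-$p$ form of classical facts about the groups $F/M'$, due for abstract free groups to Higman and Mal'cev.

**Lemma 3.1.** *Let $F$ be a free pro-$p$ group and $M\trianglelefteq F$.*

* (a) *Every subgroup $C\le F/M'$ that meets $M/M'$ trivially is free pro-$p$.*
* (b) *$F/M'$ is torsion-free.*
* (c) *If $F/M$ is torsion-free, the centralizer of a nontrivial element of $F/M'$ is either $M/M'$ or procyclic.*

*Proof.* (a) Let $E\le F$ be the preimage of $(M/M')C$. Then $E$ is free, $E/M\cong C$, and $E/M'=(M/M')\rtimes C$. There is an exact sequence
$$H^1(E,\mathbb F_p)\to H^1(M,\mathbb F_p)^{E/M}\to H^2(C,\mathbb F_p)\to H^2(E,\mathbb F_p)=0 .$$
Every $E$-invariant homomorphism $M\to\mathbb F_p$ extends to $E/M'$, by declaring it trivial on $C$. So the first map is onto. Hence $H^2(C,\mathbb F_p)=0$, and $C$ is free.

(b) Since $M$ is free, $M/M'$ is torsion-free. A finite subgroup of $F/M'$ therefore meets $M/M'$ trivially. By (a) it is free, and so trivial.

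(c) Let $x\in F\setminus M$ and put $E=M\langle x\rangle$, so that $E/M\cong\mathbb Z_p$. Let $D=H^1(M,\mathbb Q_p/\mathbb Z_p)$, the Pontryagin dual of $M/M'$. Since $E/M$ has cohomological dimension one, the Hochschild–Serre spectral sequence shows that
$$H^1(E/M,D)=D/(x-1)D$$
is a subquotient of $H^2(E,\mathbb Q_p/\mathbb Z_p)=0$. Thus $x-1$ is surjective on $D$. By duality, $x$ fixes no nontrivial element of $M/M'$.

It follows that a nontrivial element of $M/M'$ has centralizer $M/M'$. It also follows that the centralizer of an element outside $M/M'$ meets $M/M'$ trivially. By (a), such a centralizer is free. It has nontrivial centre, so it is procyclic. ∎

**Proof of Theorem A(2).** Put $G=\widetilde Q/R''$ and $K=R/R''$. Then $K$ is metabelian, $G/K=Q$, and $\pi(G)=\{2,3,5\}$. Every open subgroup of $G$ maps onto $A_5$, so $G$ is not virtually prosoluble.

Since $R$ is pronilpotent, it is the direct product $R_2\times R_3\times R_5$ of its Sylow subgroups. A Sylow $p$-subgroup of $G$ is therefore of the form
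$$P=F/R_p'',$$
where $F$ is a Sylow $p$-subgroup of $\widetilde Q$, and hence a free pro-$p$ group. By Lemma 3.1(b), both $F/R_p'$ and $P$ are torsion-free. In particular $G$ is torsion-free. Lemma 3.1(c), with $M=R_p'$, gives:

$(*)$ *If $1\ne g\in P$, then $C_P(g)$ is contained in $K$ or is procyclic.*

Let $1\ne g\in G$ and $C=C_G(g)$. Replacing $g$ by a nontrivial primary component can only enlarge $C$, so assume that $g$ is a $p$-element. A Sylow $p$-subgroup of $C$ contains $g$, and it equals $C_P(g)$ for a suitable Sylow $p$-subgroup $P$ of $G$.

We claim that no coordinate projection $C\to A_5$ is surjective. Suppose that one is. As $p$ divides $|A_5|$, the group $C_P(g)$ is not contained in $K$. By $(*)$ it is procyclic.

Choose a finite quotient $X$ of $C$ through which the projection factors and in which $g$ has nontrivial image. A Sylow $p$-subgroup $Y$ of $X$ is cyclic and contains a nontrivial central element of $X$. A $p'$-automorphism of a cyclic $p$-group with a nontrivial fixed point is the identity, so $N_X(Y)=C_X(Y)$. By Burnside's transfer theorem, $X$ has a normal $p$-complement. Then so does its quotient $A_5$, which is false. This proves the claim.

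Every proper subgroup of $A_5$ is metabelian. By the claim, $CK/K$ embeds in a product of metabelian groups, so it is metabelian. Since $K$ is metabelian, $C$ has derived length at most $4$. ∎

## 4. The positive answer for derived length three

The contradiction will come from a fixed point of a diagonal subgroup.

**Lemma 4.1.** *Let $L$ be a finite perfect group and $Z$ a nontrivial abelian pro-$p$ group. Let $\rho_i:L\to\operatorname{Aut}(Z)$, for $i\in\mathbb N$, be homomorphisms with pairwise commuting images. Then there are a nonempty finite set $I\subset\mathbb N$ and a nontrivial $z\in Z$ that is fixed by $\prod_{i\in I}\rho_i(g)$ for all $g\in L$.*

*Proof.* Put $n=|L|^2$. The first $n$ homomorphisms make $Z$ a $\mathbb Z_p[L^n]$-module. Choose a nonzero finitely generated submodule $Z_0$. If $Z_0$ has torsion, put $k=\mathbb F_p$ and $W=\{z\in Z_0:pz=0\}$. Otherwise put $k=\mathbb Q_p$ and $W=Z_0\otimes_{\mathbb Z_p}\mathbb Q_p$.

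It suffices to find a nonzero fixed vector in $W$. The dimension of a fixed space is unchanged by field extension, so we may work in $W\otimes_k\bar k$.

This module contains an irreducible submodule $U_1\otimes\cdots\otimes U_n$, where each $U_i$ is an irreducible $\bar kL$-module. Up to isomorphism there are at most $|L|$ irreducible $\bar kL$-modules, each of dimension at most $|L|$. So some $U$ occurs at least $m=\dim U$ times among the $U_i$. Let $I$ consist of $m$ positions where it occurs.

Under the diagonal copy of $L$ in the positions $I$, our submodule is a direct sum of copies of $U^{\otimes m}$. If $u_1,\dots,u_m$ is a basis of $U$, the vector
$$\sum_{\sigma\in \mathrm{Sym}(m)}\operatorname{sgn}(\sigma)\,u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(m)}$$
is nonzero in every characteristic. An element $g\in L$ multiplies it by $\det(g|_U)$, which equals $1$ because $L$ is perfect. ∎

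The next reduction follows [SZZ] and [ST]. The *nonsoluble length* of a finite group is the least number of nonsoluble factors in a normal series whose factors are soluble or direct products of nonabelian simple groups. We use three known results.

* A prosoluble $\mathrm{CA}_d$-group, with $d\ge2$, has Fitting height at most $8d+2$ [ST, Lemma 3.2].
* The nonsoluble length of a finite group is at most the maximum Fitting height of its soluble subgroups [KS, Corollary 1.2].
* If the finite quotients of a profinite group have bounded nonsoluble length, the group has a finite normal series whose factors are prosoluble or Cartesian products of nonabelian finite simple groups [W1, Lemmas 2 and 3].

**Lemma 4.2.** *A profinite $\mathrm{CA}_3$-group that is not virtually prosoluble contains a subgroup $G$ with a pronilpotent normal subgroup $K$ such that $G/K=\prod_{i\in\mathbb N}S_i$, with each $S_i$ a nonabelian finite simple group.*

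*Proof.* By Lemma 2.1, each soluble subgroup of a finite quotient is the image of a prosoluble subgroup. It therefore has Fitting height at most $26$. So the finite quotients have nonsoluble length at most $26$, and there is a finite series as above.

If all its nonprosoluble factors were finite, the intersection of their centralizers would be an open prosoluble subgroup. Hence one of them is an infinite product of simple groups. Apply Lemma 2.1 to the preimage of a countably infinite subproduct. ∎

**Proof of Theorem A(1).** A prosoluble $\mathrm{CA}_3$-group is soluble or virtually pro-$p$ [ST, Theorem 1.2]. It therefore suffices to derive a contradiction from a $\mathrm{CA}_3$-group $G$ as in Lemma 4.2. We may replace $G$ at any time by the preimage of an infinite subproduct of the $S_i$. Write $K=K_p\times K_{p'}$, where $K_p$ is the Sylow $p$-subgroup of $K$.

**Step 1. We may assume that all $S_i$ are isomorphic to one group $S$.**

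Suppose that $p\in\pi(S_i)\setminus\pi(S_j)$. The Sylow subgroups of $\widetilde S_j\times\mathbb Z_p$ are free, so this group is projective. Map $\widetilde S_j$ onto $S_j$, and map $\mathbb Z_p$ onto a subgroup of order $p$ in $S_i$. Lift the resulting homomorphism $\widetilde S_j\times\mathbb Z_p\to G/K$ to $G$.

A generator of $\mathbb Z_p$ then maps to a nontrivial element of $G$ that commutes with a subgroup mapping onto $S_j$. This contradicts the solubility of centralizers. So all the sets $\pi(S_i)$ coincide.

Only finitely many finite simple groups have a given set of prime divisors. This is a standard consequence of the classification: the set bounds the degree of an alternating group and, by Zsigmondy's theorem, the rank and field size of a group of Lie type. Hence infinitely many $S_i$ are isomorphic, and we keep only those.

**Step 2. $K_p\ne1$ for every $p\in\pi(S)$.**

Suppose that $K_p=1$. Choose a $p$-element $x\in G$ whose image is a nontrivial element of $S_1$. By Lemma 2.2(b), the image of $C_G(x)$ contains $S_2$, a contradiction.

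**Step 3. Reduction to a pro-$2$ kernel.**

As in [ST, Lemma 4.1], we use dihedral subgroups. By the Feit–Thompson and Baer–Suzuki theorems, $S$ contains a dihedral group of order $2q$ for some odd prime $q$. Choose a copy $D_i\le S_i$ for each $i$. By Burnside's $p^aq^b$-theorem there is a prime $\ell\in\pi(S)\setminus\{2,q\}$.

By the Schur–Zassenhaus theorem, the preimage of $\prod D_i$ in $G$ is $K_\ell\rtimes H$ for a pro-$\ell'$ group $H$. By Step 2 and Lemma 2.2(a), some $1\ne y\in K_\ell$ is centralized by an open subgroup of $H$. Thus the image of $C_G(y)$ in $G/K$ contains $\prod_{i>m}D_i$ for some $m$. Moreover $C_G(y)$ contains $K_2$, and it has derived length at most $3$.

Discard the first $m$ simple factors and renumber the rest. Put $\Gamma=G/K_{2'}$ and $T=K/K_{2'}$. Then:

* (i) $T$ is a nontrivial normal pro-$2$ subgroup of $\Gamma$, and $\Gamma/T=\prod S_i$;
* (ii) the preimage $B$ of $\prod D_i$ in $\Gamma$ satisfies $B'''=1$;
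* (iii) $C_\Gamma(t)$ is soluble for every $1\ne t\in T$.

Here (ii) holds because $B$ lies in the image of the centralizer of $y$. For (iii), let $k\in K_2$ map to $t$. If the image of $g\in G$ centralizes $t$, then $[k,g]\in K_2\cap K_{2'}=1$. So $C_\Gamma(t)$ is the image of $C_G(k)$.

**Step 4. Commuting nilpotent normal subgroups.**

Let $E$ be a Sylow $q$-subgroup of $B$. It maps isomorphically onto $\prod D_i'$. Let $E_i\le E$ be the subgroup of order $q$ corresponding to $D_i'$.

Since $B/B'$ is pro-$2$, we have $E\le B'$. By Lemma 2.2(a),
$$[T,E]=[T,E,E]\le B''.$$
By (ii), $[T,E]$ is abelian. Hence the groups $A_i=[T,E_i]$ are pairwise commuting abelian normal subgroups of $T$.

The subgroup generated by the Sylow $q$-subgroups of $TE_i$ is $A_iE_i$, and its intersection with $T$ is $A_i$. So $A_i$ is determined by $TE_i$. Consequently, for $g\in\Gamma$, the conjugate $A_i^g$ depends only on the $i$-th coordinate of $gT$.

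Let $M_i$ be the product of the finitely many $\Gamma$-conjugates of $A_i$. It is normal in $\Gamma$. As a finite product of abelian normal subgroups of $T$, it is nilpotent by Fitting's theorem.

If $i\ne j$ and $g,h\in\Gamma$, choose $f\in\Gamma$ with the same $i$-th coordinate as $g$ and the same $j$-th coordinate as $h$. Then $[A_i^g,A_j^h]=[A_i,A_j]^f=1$. Therefore
$$[M_i,M_j]=1\qquad(i\ne j).$$

Let $J_i$ be the normal closure of $E_i$ in $\Gamma$, so that $J_iT/T=S_i$. The centralizer of $T/M_i$ in $\Gamma$ is normal and contains $E_i$. Hence
$$[T,J_i]\le M_i .$$
Since $J_1$ is insoluble, (i) and (iii) imply that $M_1\ne1$.

Thus $Z=Z(M_1)$ is a nontrivial abelian normal subgroup of $\Gamma$ contained in $T$. It is centralized by $M=\langle M_i:i\in\mathbb N\rangle$, so $\Gamma/M$ acts on $Z$.

**Step 5. The contradiction.**

Put $L_i=J_iM/M$. This group centralizes $T/M$, so it is a central extension of $S_i$ by a pro-$2$ group. By Schur's theorem, $L_i'$ is finite. The quotient $L_i/L_i'$ is pro-$2$ and is generated by elements of order dividing $q$, so it is trivial.

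Hence $L_i$ is a finite perfect central extension of $S$. Let $L$ be the universal perfect central extension of $S$, which is finite, and choose epimorphisms $\rho_i:L\to L_i$.

For $i\ne j$ we have $[L_i,L_j]\le T/M$, so $[L_i,L_j,L_i]=1$. Since $L_i$ is perfect, the three subgroups lemma gives $[L_i,L_j]=1$.

By Lemma 4.1, there are a nonempty finite set $I$ and a nontrivial $z\in Z$ centralized by the subgroup
$$\Big\{\prod_{i\in I}\rho_i(g):g\in L\Big\}\le\Gamma/M.$$
This subgroup projects onto $S_i$ for each $i\in I$. So $C_\Gamma(z)$ is insoluble, contradicting (iii). ∎

## 5. Centralizers of finite rank

This section is independent of Sections 2–4. Fix the sequence $p_1,p_2,\dots$. We construct groups
$$G_0=1,\qquad G_k=V_k\rtimes G_{k-1},\qquad V_k=\mathbb Z_{p_k}^{d_k},$$
where the action of $G_{k-1}$ on $V_k$ has open kernel. In particular, each element of $V_k$ has only finitely many $G_k$-conjugates. We begin with $G_1=V_1=\mathbb Z_{p_1}$.

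The aim is to make each nontrivial element of $\varprojlim G_k$ act without nonzero fixed points on all but finitely many of the $V_k$.

### 5.1. Detecting nonzero vectors

Once $G_k$ has been constructed, define for every $n\ge k$ a linear form
$$\lambda_{k,n}:V_k\to\mathbb Z_{p_k},\qquad \lambda_{k,n}(v_1,\dots,v_{d_k})=\sum_{i=1}^{d_k}v_i\,p_k^{\,n(i-1)},$$
and a set
$$Y_{k,n}=\{v\in V_k:\ \lambda_{k,n}(v^g)\notin p_k^{\,nd_k}\mathbb Z_{p_k}\ \text{ for all }g\in G_k\}.$$

**Lemma 5.1.** *Fix $k$ and $0\ne v\in V_k$. Then $v\in Y_{k,n}$ for all sufficiently large $n$.*

*Proof.* Let $w$ be a conjugate of $v$. Let $w_i$ be its first nonzero coordinate, and let $e$ be the $p_k$-adic valuation of $w_i$. For $n>e$, the valuation of $\lambda_{k,n}(w)$ is exactly
$$e+n(i-1)<ni\le nd_k.$$
There are only finitely many conjugates $w$, so the lemma follows. ∎

### 5.2. Representations without fixed vectors

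Call a complex matrix representation *integral* if it has open kernel and its entries lie in $\mathbb Z[\zeta]$ for some root of unity $\zeta$. Such a representation has finite image. Inflations and tensor products of integral representations are integral.

Suppose that $G_1,\dots,G_n$ have been constructed.

**Lemma 5.2.** *For $1\le k\le n$ and $m\ge1$, there is an integral representation $\rho$ of $G_k$, of positive degree, such that $1$ is not an eigenvalue of $\rho(v)^m$ for any $v\in Y_{k,n}$.*

*Proof.* Write $p=p_k$, and let $p^s$ be the largest power of $p$ dividing $m$. Let $\zeta$ be a primitive root of unity of order $p^{nd_k+s}$. Define a character of $V_k$ by
$$\chi(v)=\zeta^{\lambda_{k,n}(v)}.$$
Then $\chi(v)^m=1$ if and only if $\lambda_{k,n}(v)\in p^{nd_k}\mathbb Z_p$.

Let $C$ be the kernel of the action of $G_{k-1}$ on $V_k$. The subgroup $V_k\times C$ is open and normal in $G_k$. Extend $\chi$ to this subgroup by making it trivial on $C$, and let $\rho$ be the induced representation of $G_k$.

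For $v\in V_k$, the matrix $\rho(v)$ is diagonal, with entries of the form $\chi(v^g)$ for $g\in G_k$. If $v\in Y_{k,n}$, none of these entries has $m$-th power $1$. ∎

Let $X_n$ be the set of elements of $G_n$ whose image in $G_k$ belongs to $Y_{k,n}$ for some $k$ with $1\le k\le n$.

**Lemma 5.3.** *There is an integral representation $\rho$ of $G_n$, of positive degree, such that $1$ is not an eigenvalue of $\rho(x)$ for any $x\in X_n$.*

*Proof.* Choose representations $\rho_n,\rho_{n-1},\dots,\rho_1$ in this order, as follows. Let $m_k$ be the product of the orders of the images of $\rho_{k+1},\dots,\rho_n$, with $m_n=1$. Let $\rho_k$ be the representation of $G_k$ given by Lemma 5.2 for $m=m_k$, inflated to $G_n$. Put
$$\rho=\rho_1\otimes\cdots\otimes\rho_n.$$

Suppose that $x\in G_n$ has image $v\in Y_{k,n}$ in $G_k$. Since $v\in V_k$, the image of $x$ in $G_{k-1}$ is trivial. So $\rho_j(x)=1$ for $j<k$. For $j>k$ we have $\rho_j(x)^{m_k}=1$, by the choice of $m_k$. Therefore
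$$\rho(x)^{m_k}=1\otimes\cdots\otimes\rho_k(v)^{m_k}\otimes\cdots\otimes1 .$$
This matrix does not have eigenvalue $1$, so neither does $\rho(x)$. ∎

### 5.3. Proof of Theorem B

Given $G_n$, take $\rho:G_n\to\mathrm{GL}_r(\mathbb Z[\zeta])$ from Lemma 5.3. Regard $\Lambda=\mathbb Z[\zeta]^r$ as a free abelian group of finite rank on which $G_n$ acts. For $x\in X_n$, the endomorphism $x-1$ of $\Lambda$ is injective, so its determinant over $\mathbb Z$ is nonzero.

Let $V_{n+1}$ be the direct sum of $n+1$ copies of $\Lambda\otimes_{\mathbb Z}\mathbb Z_{p_{n+1}}$, and fix a basis of it. Put $G_{n+1}=V_{n+1}\rtimes G_n$. The action has open kernel, $d_{n+1}\ge n+1$, and
$$C_{V_{n+1}}(x)=0\qquad\text{for all }x\in X_n. \tag{1}$$
This completes the recursive construction.

Let $G=\varprojlim G_n$, and let $N_n$ be the kernel of $G\to G_n$. Then $\bigcap N_n=1$ and $N_{n-1}/N_n\cong V_n$. Each $G_n$ is soluble and torsion-free, so $G$ is prosoluble and torsion-free.

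Each $G_n$ is also virtually abelian, by induction. Indeed, if $A$ is an open abelian subgroup of $G_{n-1}$, then $V_n\times C_A(V_n)$ is an open abelian subgroup of $G_n$. This proves part (1) of the theorem.

Now let $1\ne x\in G$, and write $x_n$ for its image in $G_n$. Let $k$ be least with $x_k\ne1$. Then $x_k$ is a nonzero element of $V_k$. By Lemma 5.1 there is $n_0\ge k$ such that $x_k\in Y_{k,n}$ for all $n\ge n_0$. So $x_n\in X_n$ for all $n\ge n_0$.

Suppose that $1\ne y\in C_G(x)\cap N_{n_0}$. Then $y\in N_n\setminus N_{n+1}$ for some $n\ge n_0$. The image of $y$ in $N_n/N_{n+1}=V_{n+1}$ is a nonzero vector fixed by $x_n$. This contradicts equation (1), and proves part (2).

Thus $C_G(x)$ embeds in $G_{n_0}$, which is virtually abelian of finite rank. The group $G$ has infinite rank because $d_n\ge n$. ∎

If the $p_n$ are pairwise distinct, then $\pi(G)$ is infinite, while
$$\pi(\langle x\rangle)\subseteq\pi(C_G(x))\subseteq\{p_1,\dots,p_{n_0}\}.$$
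This is already a counterexample to the assertion of [H2].

### 5.4. Two-generator examples

**Lemma 5.4.** *Let $G$ be as in Theorem B. If $H\le G$ is soluble or has finite rank, then $H\cap N_n=1$ for some $n$. In particular, $H$ is virtually abelian of finite rank.*

*Proof.* Assume that $H\ne1$. We first find a nontrivial normal subgroup $P$ of $H$ with $P\cap N_n=1$ for some $n$.

If $H$ is soluble, let $P$ be a nontrivial abelian normal subgroup. It lies in the centralizer of a nontrivial element, so Theorem B(2) applies.

Suppose that $H$ has finite rank. Finite soluble groups of bounded rank have bounded Fitting height [S2, Lemma 4.1], so $H$ has finite Fitting height. It therefore has a nontrivial normal pro-$p$ subgroup $P$ for some $p$. Since $P$ has finite rank, it is $p$-adic analytic [DDMS]. The factors of the chain $(P\cap N_n)_n$ are torsion-free, so each proper step lowers the dimension. Hence the chain stabilizes, necessarily at $1$.

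In both cases $[P,H\cap N_n]\le P\cap N_n=1$. So $H\cap N_n$ centralizes a nontrivial element. By Theorem B(2), $H\cap N_{n'}=1$ for some $n'\ge n$. ∎

**Lemma 5.5.** *The pairs $(a,b)$ generating a subgroup of infinite rank are dense in $G\times G$.*

*Proof.* For $m\ge1$, consider the open set
$$\Omega_m=\{(a,b):[a^m,b^m]\ne1\}.$$
We show that it is dense. Pairs with both entries nontrivial are dense, so take such a pair $(a,b)\notin\Omega_m$. The elements $x=a^m$ and $y=b^m$ commute, and they are nontrivial because $G$ is torsion-free.

For all large $n$, the group $N_n$ meets both $C_G(x)$ and $C_G(y)$ trivially. Choose $1\ne v_n\in N_n$. Then $y^{-1}y^{v_n}$ is a nontrivial element of $N_n$, so it does not commute with $x$. Hence $y^{v_n}$ does not commute with $x$; that is, $(a,b^{v_n})\in\Omega_m$. Since $v_n\to1$, these pairs converge to $(a,b)$.

By Baire's theorem, $\bigcap_m\Omega_m$ is dense. A pair in this intersection generates a subgroup that is not virtually abelian. By Lemma 5.4, that subgroup has infinite rank. ∎

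**Proof of Corollary C.** The condition on centralizers passes to subgroups.

For (1), use the sequence $q,p,p,p,\dots$. By Lemma 5.5, choose $H=\langle a,b\rangle$ of infinite rank with $a\notin N_1$. Then $P=H\cap N_1$ is pro-$p$ and $H/P\cong\mathbb Z_q$. By the Schur–Zassenhaus theorem, $H=P\rtimes\mathbb Z_q$.

For (2), use pairwise distinct primes, and choose any 2-generator subgroup $H$ of infinite rank. A Sylow $p_n$-subgroup of $H$ embeds in $V_n$, so it is abelian of finite rank. If $\pi(H)$ were finite, then $H\cap N_n=1$ for large $n$, and $H$ would have finite rank. So $\pi(H)$ is infinite. The centralizer of each nontrivial element embeds in some $G_n$, so it involves only finitely many primes.

In both cases $H$ is torsion-free and involves at least two primes, so it is not virtually pro-$r$ for any $r$. By Lemma 5.4 it is not virtually soluble. ∎
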